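\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Op}{\mathbb O_p}
\newcommand{\dif}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\RHOM}{\mathbf{R}\mathrm{HOM}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\newcommand{\stH}{H\mbox{-}\underline{\mathrm{mod}}}
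\newcommand{\lra}{\longrightarrow}

\title{Faithful categorical braid group actions at prime roots of unity in all Lie types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
For any Weyl group and almost all primes $p$, we construct a family of $p$-DG structures on the reduction modulo $p$ of the principal block of category $\mc O$. Each one categorifies the regular representation of the Hecke algebra at a prime root of unity and carries a faithful action of the generalized braid group. We also show, for every prime, that all the differentials $\dif_\lambda$ of Qi and Sussan give the same categorification of the Burau representation.
\end{abstract}

\section{Introduction}
Khovanov \cite{Kh} observed that, in characteristic $p$, the stable category of $p$-complexes lifts a ring of cyclotomic integers. He proposed to categorify quantum invariants at a prime root of unity by means of algebras with a $p$-nilpotent derivation. The homological theory of these $p$-DG algebras is due to Qi \cite{Q1}, and it was applied to small quantum groups in \cite{KQ}.

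Braid groups entered this program with the work of Qi and Sussan \cite{QS1}. They placed differentials $\dif_\lambda$, $\lambda\in\F_p$, on the Koszul dual $A_n^!$ of the Khovanov--Seidel algebra \cite{KS}, and for $\lambda=0,1$ they categorified the Burau representation at a root of unity. They left open the behavior of the other differentials, and they raised the question of faithfulness for categorical braid group actions at roots of unity. Elias and Qi \cite{EQ} later found a $p$-differential on the diagrammatic Hecke category of type $A$ for which the Hecke relations hold in the Grothendieck group. They also proved that there is no such derivation in simply-laced types other than finite and affine type $A$.

In this paper we reach all finite Lie types by a different route. If $\omega$ is a central element of degree two in a graded algebra and $p$ is odd, then
\begin{equation}\label{eqn-intro}
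\dif_\omega(a)=\tfrac12\deg(a)\,\omega a
\end{equation}
is a $p$-differential. The same formula turns every graded module into a $p$-DG module, and so gives a functor that lifts the specialization of $q$ to a root of unity. We apply this to the principal block of category $\mc O$. Our main result, Theorem \ref{thm-main}, says that for almost all $p$ the twisting functors act on the $p$-DG derived category, that the action categorifies the regular representation of the Hecke algebra at a root of unity, and that it is faithful. The zero differential gives a categorification for rather formal reasons. The differentials \eqref{eqn-intro} form a family parametrized by the Cartan subalgebra, and in rank at least two the general member is not even inner.

On $A_n^!$, formula \eqref{eqn-intro} produces $\dif_{1/2}$, one of the differentials set aside in \cite{QS1}. We prove in Theorem \ref{thm-zigzag} that the compact derived category and its braid group action are in fact independent of $\lambda$.

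Several ingredients are borrowed. At generic $q$, faithfulness is due to Khovanov and Seidel \cite{KS} in type $A$, to Brav and Thomas \cite{BT} in types $ADE$, and to Jensen \cite{J} in all finite types. We use Jensen's theorem. Quasi-hereditary cellular $p$-DG algebras were studied in \cite{QS2}, and a Rickard-type description of hopfological homotopy categories appears in \cite{Q2}. Theorem \ref{thm-sing} is close to both. Modifying a differential by a multiple of a degree-two element is a device from \cite{KQ}. Realizing braid relations by products of ideals is familiar from preprojective algebras \cite{BIRS}.

We fall well short of the goal of the program, which is to categorify three-manifold invariants. We categorify a module over the Hecke algebra, and we do not address the conjecture of \cite{EQ} on the Grothendieck ring of the Hecke category. As in \cite{QS1}, our group actions are weak ones. Finally, we do not determine the finite set of primes excluded in Theorem \ref{thm-main}.

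\paragraph{Outline.}
Section \ref{sec-hecke} fixes conventions for the representation to be categorified. In Section \ref{sec-generalities} we describe the compact derived category of a quasi-hereditary $p$-DG algebra in terms of its smash product algebra alone. Section \ref{sec-central} introduces the differentials \eqref{eqn-intro} and the specialization functor, and settles the case of $A_n^!$. The main theorem is proved in Section \ref{sec-O}. The appendix puts Jensen's theorem in the form that we need.

\section{The Hecke algebra}\label{sec-hecke}
\paragraph{The braid group.}
Let $\mf g$ be a complex semisimple Lie algebra with Weyl group $W$. We write $S$ for the simple reflections, $\ell$ for the length, $1$ for the identity and $w_0$ for the longest element. The braid group $\Br_W$ has generators $t_s$, $s\in S$, and relations
\[
t_st_{s'}t_s\cdots=t_{s'}t_st_{s'}\cdots\qquad(s\neq s'),
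\]
where the number of factors on each side is the order of $ss'$.

\paragraph{The regular representation.}
The Hecke algebra $\mc H$ is the quotient of $\Z[q^{\pm1}][\Br_W]$ by the relations
\[
(t_s-1)(t_s+q^2)=0 .
\]
These are the eigenvalues used for the Burau representation in \cite{QS1}. For a reduced expression $w=s_1\cdots s_k$, put $h_w=q^{-k}t_{s_1}\cdots t_{s_k}$. The $h_w$ form a basis of $\mc H$, and $\Br_W$ acts on $\mc H$ by left multiplication.

For a prime $p$, let $\Psi_p$ be the $p$th cyclotomic polynomial, and set
\[
\Op=\Z[q]/(\Psi_p(q^2)),\qquad \mc H_{\Op}=\mc H\otimes_{\Z[q^{\pm1}]}\Op .
\]
The action of $\Br_W$ on $\mc H_{\Op}$ is far from faithful. For odd $p$ it kills every $t_s^{2p}$.

\section{Generalities on quasi-hereditary \texorpdfstring{$p$}{p}-DG algebras}\label{sec-generalities}
\paragraph{Elements.}
Let $\kk$ be a field of characteristic $p$, and let $H=\kk[\dif]/(\dif^p)$, with $\dif$ primitive of degree two. A \emph{$p$-differential} on a graded algebra $A$ is a derivation $\dif$ of degree two with $\dif^p=0$. A $p$-DG module over $(A,\dif)$ is a graded module over the smash product algebra $A_\dif$. This algebra is generated by $A$ and $\dif$, subject to $\dif a-a\dif=\dif(a)$ and $\dif^p=0$. It is free over $A$ and over $H$ on either side.

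A $p$-DG module is \emph{acyclic} if it is free over $H$. We write $\mc C(A,\dif)$, $\mc D(A,\dif)$ and $\mc D^c(A,\dif)$ for the homotopy, derived and compact derived categories, and $\stH$ for the stable category of finite-dimensional graded $H$-modules. The shift $M\{l\}$ raises degrees by $l$, and acts as $q^l$ on Grothendieck groups. We use the following foundational facts; see \cite{Q1,Q2}, and \cite[Section 2]{Q3} for a summary.
\begin{itemize}
\item[(F1)] The $p$-DG modules, with the $A$-split exact sequences, form a Frobenius category. Its projective-injective objects are the summands of the modules $M\otimes H\cong A_\dif\otimes_AM$, and its stable category is $\mc C(A,\dif)$.
\item[(F2)] Every short exact sequence of $p$-DG modules gives a distinguished triangle in $\mc D(A,\dif)$. A module is zero in $\mc D(A,\dif)$ exactly when it is acyclic.
\item[(F3)] Morphisms out of $A\{l\}$ are the same in $\mc C(A,\dif)$ and in $\mc D(A,\dif)$. The thick subcategory of $\mc D(A,\dif)$ generated by the $A\{l\}$ is $\mc D^c(A,\dif)$.
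\end{itemize}
A finite-dimensional $p$-DG algebra is \emph{hopfologically finite} if all its finite-dimensional $p$-DG modules are compact.

For a finite-dimensional graded algebra $B$, we denote by $D^b(B)$ the ordinary bounded derived category of finite-dimensional graded modules, and by $\perf(B)$ its subcategory of perfect complexes.

\paragraph{Hopfological finiteness.}
\begin{defn}\label{def-qh}
Let $A$ be a finite-dimensional non-negatively graded algebra, such that $A^0$ has a basis of orthogonal idempotents $e_1,\dots,e_r$. Put $J_i=A(e_1+\dots+e_i)A$ and $A_{(i)}=A/J_{i-1}$. We call $A$ \emph{quasi-hereditary} if, for every $i$, the algebra $e_iA_{(i)}e_i$ is one-dimensional and the multiplication map
\begin{equation}\label{eqn-heredity}
A_{(i)}e_i\otimes e_iA_{(i)}\lra J_i/J_{i-1}
\end{equation}
is bijective. A \emph{quasi-hereditary $p$-DG algebra} is such an algebra together with a $p$-differential vanishing on $A^0$.
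\end{defn}

The ideals $J_i$ are automatically stable under $\dif$. Hence the projective modules $P_i=Ae_i$, the standard modules $\Delta_i=A_{(i)}e_i$ and the one-dimensional simple modules $L_i$ are $p$-DG modules, and \eqref{eqn-heredity} commutes with $\dif$.

\begin{lemma}\label{lemma-generation}
Let $(A,\dif)$ be a quasi-hereditary $p$-DG algebra. The modules $P_i\{l\}$ generate $D^b(A_\dif)$ as a triangulated category. They also generate $D^b(A)$, so $A$ has finite global dimension.
\end{lemma}

\begin{proof}
Let $\mc T\subset D^b(A_\dif)$ be the triangulated subcategory that they generate. If $M\in\mc T$ and $V$ is a finite-dimensional graded $H$-module, then $M\otimes V\in\mc T$, because it is filtered by shifts of $M$.

The submodules $J_je_i$, $j\le i$, filter $P_i$ with subquotients $\Delta_j\otimes e_jA_{(j)}e_i$. The top subquotient is $\Delta_i$. By induction on $i$, every $\Delta_i$ lies in $\mc T$.

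We now show, by descending induction on $i$, that $\mc T$ contains each finite-dimensional $p$-DG module $M$ with $J_{i-1}M=0$. For $i=r+1$ the module is zero. For $i\le r$, the action map
\[
\Delta_i\otimes e_iM\lra M
\]
is a map of $p$-DG modules, and it becomes bijective after multiplication by $e_i$. Its kernel and cokernel are therefore killed by $J_i$, and they lie in $\mc T$. So does its source, and hence so does $M$. The case $i=1$ proves the first claim. Ignoring $\dif$ throughout proves the second.
\end{proof}

\begin{thm}\label{thm-sing}
Let $(A,\dif)$ be a quasi-hereditary $p$-DG algebra.
\begin{enumerate}
\item[(i)] There is an equivalence of triangulated categories
\[
D^b(A_\dif)/\perf(A_\dif)\;\cong\;\mc D^c(A,\dif)
\]
taking each finite-dimensional $p$-DG module to itself. In particular $(A,\dif)$ is hopfologically finite, and a finite-dimensional $p$-DG module is acyclic if and only if it has finite projective dimension over $A_\dif$.
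\item[(ii)] Forgetting the differential induces an isomorphism
\[
K_0(\mc D^c(A,\dif))\cong K_0(D^b(A))\otimes_{\Z[q^{\pm1}]}\Op .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mc G$ be the category of finite-dimensional $p$-DG modules that are projective over $A$. Exact sequences in $\mc G$ split over $A$, and $\mc G$ is closed under tensoring with finite-dimensional $H$-modules. By (F1), $\mc G$ is a Frobenius category whose projective objects are the projective $A_\dif$-modules. Its stable category $\underline{\mc G}$ is a full triangulated subcategory of $\mc C(A,\dif)$.

Since $A$ has finite global dimension, every finite-dimensional $p$-DG module $M$ has a resolution
\begin{equation}\label{eqn-syzygy}
0\lra G\lra Q_{m-1}\lra\cdots\lra Q_0\lra M\lra0
\end{equation}
with the $Q_j$ projective over $A_\dif$ and $G\in\mc G$. Thus $D^b(\mc G)\cong D^b(A_\dif)$. The stable category of a Frobenius category is its bounded derived category modulo the bounded complexes of projectives \cite{KV}. Therefore
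\[
\underline{\mc G}\cong D^b(A_\dif)/\perf(A_\dif).
\]

By Lemma \ref{lemma-generation}, the $P_i\{l\}$ generate $\underline{\mc G}$. By (F3), the localization functor $\underline{\mc G}\to\mc D(A,\dif)$ is then fully faithful, and the thick closure of its image is $\mc D^c(A,\dif)$. Idempotents split in $\underline{\mc G}$, because $\mc G$ is closed under summands and has finite-dimensional endomorphism algebras. So the essential image is all of $\mc D^c(A,\dif)$. The resolution \eqref{eqn-syzygy} identifies $M$ with $G[m]$ both in the Verdier quotient and, by (F2), in $\mc D(A,\dif)$. This proves (i).

The classes $[P_i]$ span $K_0(D^b(A_\dif))$ and restrict to a basis of $K_0(D^b(A))$, so restriction identifies these two groups. The Grothendieck group of the Verdier quotient is obtained by killing the classes $[P_i\otimes H]=\Psi_p(q^2)[P_i]$. This proves (ii).
\end{proof}

From now on we identify $\mc D^c(A,\dif)$ with this quotient.

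\paragraph{Functors attached to ideals.}
Let $I\subset A$ be a homogeneous two-sided ideal with $\dif(I)\subset I$. We write $T_I$ for the functor $I\Lo_A(-)$ on $D^b(A)$, and $\mf T_I$ for the same functor on $D^b(A_\dif)$, where $\dif$ acts on tensor products by the Leibniz rule. On complexes with terms in $\mc G$, the functor $\mf T_I$ is the ordinary tensor product. We call $I$ \emph{invertible} if $T_I$ is an equivalence.

\begin{lemma}\label{lemma-ideals}
Let $(A,\dif)$ be a quasi-hereditary $p$-DG algebra, and let $I,I'$ be ideals as above.
\begin{enumerate}
\item[(i)] If $I$ is invertible, then $\mf T_I$ is an autoequivalence of $D^b(A_\dif)$, and it induces an autoequivalence of $\mc D^c(A,\dif)$.
\item[(ii)] If the multiplication map $I\Lo_AI'\to II'$ is a quasi-isomorphism, then $\mf T_I\mf T_{I'}\cong\mf T_{II'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $p$-DG modules, $I\otimes_A(-)$ has the right adjoint $\HOM_A(I,-)$. Projective and injective $A_\dif$-modules restrict to projective and injective $A$-modules. Hence the two derived functors, their unit and their counit are compatible with the restriction $D^b(A_\dif)\to D^b(A)$. Restriction detects isomorphisms, so $\mf T_I$ is an equivalence when $T_I$ is.

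An object $X$ is perfect if and only if, for each $Y$, the groups $\Hom(X,Y\{l\}[m])$ vanish for all $l$ once $m$ is large. So $\mf T_I$ and its inverse preserve $\perf(A_\dif)$, and (i) follows.

For (ii), multiplication defines a natural transformation $\mf T_I\mf T_{I'}\to\mf T_{II'}$. It is an isomorphism after restriction to $A$.
\end{proof}

Theorem \ref{thm-sing} describes $\mc D^c(A,\dif)$ without reference to the subalgebra $H\subset A_\dif$, although acyclicity is defined in terms of $H$. This has the following consequence.

\begin{cor}\label{cor-gauge}
Let $(A,\dif)$ be a quasi-hereditary $p$-DG algebra. Suppose that $z\in A^2$ commutes with $A^0$ and that $(\dif+z)^p=0$ in $A_\dif$. Put $\dif'=\dif+[z,-]$. Then $(M,\dif_M)\mapsto(M,\dif_M+z)$ induces an equivalence
\[
\mc D^c(A,\dif)\cong\mc D^c(A,\dif').
\]
It fixes the simple modules, and it commutes with the action of $\stH$ and with $\mf T_I$ for every invertible ideal $I$.
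\end{cor}

\begin{proof}
The derivation $\dif'$ is the commutator with $\dif+z$, so it is $p$-nilpotent, and it vanishes on $A^0$. The assignment $a\mapsto a$, $\dif'\mapsto\dif+z$ is an isomorphism of graded algebras $A_{\dif'}\to A_\dif$. Theorem \ref{thm-sing}, applied to both differentials, gives the equivalence. It visibly commutes with tensoring by $H$-modules, and $z$ acts by zero on simple modules. Finally, on $I\otimes_AM$ we have
\[
\dif'(x)\otimes m+x\otimes(\dif_M+z)m=(\dif+z)(x\otimes m).\qedhere
\]
\end{proof}

\section{Central elements and differentials}\label{sec-central}
\paragraph{The specialization functor.}
In this paragraph $p$ is odd, $A$ is quasi-hereditary, and $\omega\in A^2$ is central. For a graded $A$-module $M$, define an operator of degree two by
\begin{equation}\label{eqn-domega}
\dif_\omega(m)=\tfrac d2\,\omega m\qquad(m\in M^d).
\end{equation}
We denote $M$, equipped with this operator, by $\Sp(M)$.

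\begin{lemma}\label{lemma-Sp}
\begin{enumerate}
\item[(i)] The pair $(A,\dif_\omega)$ is a quasi-hereditary $p$-DG algebra, and $\Sp$ is an exact functor from graded modules to $p$-DG modules.
\item[(ii)] Every homogeneous ideal $I$ is stable under $\dif_\omega$. If $I$ is invertible, the induced functor $\Sp\colon D^b(A)\to\mc D^c(A,\dif_\omega)$ satisfies $\mf T_I^{\pm1}\circ\Sp\cong\Sp\circ T_I^{\pm1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Leibniz rule holds because degrees add and $\omega$ is central. For $m\in M^d$ we have
\[
\dif_\omega^p(m)=\tfrac d2\left(\tfrac d2+1\right)\cdots\left(\tfrac d2+p-1\right)\omega^pm=0,
\]
as the factors run through $\F_p$. Degree-preserving module maps commute with \eqref{eqn-domega}. This gives (i).

The stability of $I$ is clear. If $P$ is a bounded complex of graded projective modules, then $\Sp(P)$ has terms in $\mc G$. Moreover $I\otimes_A\Sp(P)=\Sp(I\otimes_AP)$, again because degrees add and $\omega$ is central. Hence $\mf T_I\circ\Sp\cong\Sp\circ T_I$. Composing with the inverses on both sides gives the other isomorphism.
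\end{proof}

By Theorem \ref{thm-sing}(ii), the functor $\Sp$ acts on Grothendieck groups as the base change $\Z[q^{\pm1}]\to\Op$.

\begin{rmk}\label{rmk-outer}
We have $\dif_\omega(\omega)=\omega^2$, whereas inner derivations kill the center. So $\dif_\omega$ is not inner when $\omega^2\ne0$.
\end{rmk}

The differential \eqref{eqn-domega} can destroy information. For instance, it makes $(\kk[\omega]/\omega^p)\{2\}$ acyclic. The next result shows that nothing is lost along the orbit of a simple module.

\begin{prop}\label{prop-no-loss}
Let $T$ be a composition of functors $T_I^{\pm1}$ attached to invertible ideals, and let $\mf T$ be the corresponding composition of the $\mf T_I^{\pm1}$ on $\mc D^c(A,\dif_\omega)$. Then $e_i\mf T(L_j)\in\stH$ is a direct sum of exactly
\[
\dim_\kk \mathrm H^\bullet\bigl(e_iT(L_j)\bigr)
\]
nonzero indecomposable objects. In particular, if $\mf T\cong\Id$, this dimension equals $\delta_{ij}$ for all $i,j$.
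\end{prop}

\begin{proof}
Multiplication by $e_i$ is an exact functor to $H$-modules which preserves projectives. It therefore induces a functor $\mc D^c(A,\dif_\omega)\to D^b(H)/\perf(H)=\stH$.

Multiplication by $\omega$ is a natural transformation $\omega_M\colon M\{2\}\to M$ on $D^b(A)$. Since $\omega$ is central, $T_I(\omega_M)=\omega_{T_IM}$. The same identity follows for $T_I^{-1}$, and hence for $T$. As $\omega$ kills $L_j$, it kills the cohomology of
\[
C=e_iT(L_j).
\]

Regard $C$ as a bounded complex of finite-dimensional graded modules over a polynomial ring $\kk[x]$, with $x$ acting as $\omega$. These modules form a hereditary abelian category. So $C\cong\bigoplus_m\mathrm H^m(C)[-m]$ in its bounded derived category. Formula \eqref{eqn-domega} defines an exact functor $\Sp$ from this abelian category to graded $H$-modules, and it gives each $\mathrm H^m(C)$ the zero differential. Using $\Sp(L_j)=L_j$ and Lemma \ref{lemma-Sp}, we obtain in $\stH$
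\[
e_i\mf T(L_j)\cong\Sp(C)\cong\bigoplus_m\mathrm H^m(C)[-m].
\]
The right side is a sum of $\dim\mathrm H^\bullet(C)$ objects of the form $\kk\{l\}[-m]$, each of which is nonzero and indecomposable. The last assertion follows from the Krull--Schmidt property of $\stH$.
\end{proof}

\paragraph{The zig-zag algebra.}
Now let $p$ be any prime. The algebra $A_n^!$ of \cite{QS1} is generated by vertex idempotents $e_1,\dots,e_n$ and by arrows $x_i=e_ix_ie_{i+1}$ and $y_i=e_{i+1}y_ie_i$ of degree one, for $1\le i<n$. The relations are
\[
x_1y_1=0,\qquad x_iy_i=y_{i-1}x_{i-1}\quad(1<i<n).
\]
The element $c=\sum_iy_ix_i$ is central, and $A_n^!$ is the endomorphism algebra of $\bigoplus_{i=1}^n\kk[c]/(c^i)$. Thus $e_iA_n^!e_j$ has a basis consisting of the shortest path from $i$ to $j$ multiplied by $c^m$, for $0\le m<\min(i,j)$. The last of these basis elements is the path through the vertex $1$. This verifies \eqref{eqn-heredity} for $e_1$. Since $A_n^!/(e_1)\cong A_{n-1}^!$, the algebra $A_n^!$ is quasi-hereditary.

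For $\lambda\in\F_p$, the differential $\dif_\lambda$ kills the $e_i$ and satisfies
\[
\dif_\lambda(x_i)=\lambda cx_i,\qquad \dif_\lambda(y_i)=(1-\lambda)cy_i .
\]
For odd $p$, the differential $\dif_{1/2}$ is \eqref{eqn-domega} with $\omega=c$.

For $i<n$, let $I_i$ be the ideal generated by $1-e_i$. It is the kernel of the surjection from $A_n^!$ onto the simple bimodule at $i$. The braiding functor $\mf T_i$ of \cite{QS1} is defined by the cocone of this surjection, so it is the derived tensor product with $I_i$. The main results of \cite{QS1} state that, for $\lambda=0,1$, the $\mf T_i$ are autoequivalences of $\mc D^c(A_n^!,\dif_\lambda)$, satisfy the braid relations, and induce the Burau representation over $\Op$.

\begin{thm}\label{thm-zigzag}
For every prime $p$ and every $\lambda\in\F_p$, the $p$-DG algebra $(A_n^!,\dif_\lambda)$ is hopfologically finite. There is an equivalence $\mc D^c(A_n^!,\dif_1)\cong\mc D^c(A_n^!,\dif_\lambda)$ which fixes the simple modules and commutes with the $\mf T_i$. Consequently, for every $\lambda$, these functors give a braid group action that categorifies the Burau representation over $\Op$.
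\end{thm}

\begin{proof}
Finiteness is a case of Theorem \ref{thm-sing}. Put $z=(1-\lambda)\sum_i i\,ce_i$. Then
\[
[z,x_i]=-(1-\lambda)cx_i,\qquad [z,y_i]=(1-\lambda)cy_i,
\]
so $\dif_\lambda=\dif_1+[z,-]$.

Write $\dif=\dif_1$. From $\dif(c)=c^2$ we get $\dif^{p-1}(c)=(p-1)!\,c^p=-c^p$. For $\nu\in\F_p$, Jacobson's formula in the smash product algebra gives
\[
(\dif+\nu c)^p=\dif^p+(\nu c)^p+\dif^{p-1}(\nu c)=(\nu^p-\nu)c^p=0 .
\]
Each $e_i$ commutes with $\dif$ and $z$, and $(\dif+z)e_i=(\dif+\nu c)e_i$ with $\nu=(1-\lambda)i$. Hence $(\dif+z)^p=0$, and Corollary \ref{cor-gauge} supplies the equivalence. The last formula in the proof of that corollary shows that it intertwines the tensor products with $I_i$.
\end{proof}

\begin{rmk}
The parameter $\lambda=1$ is singled out in \cite{QS1} by a relation between certain projective modules over a non-cyclotomic Webster algebra with two black strands. Theorem \ref{thm-zigzag} does not contradict this. It says that the choice has no effect on the categorified Burau representation.
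\end{rmk}

\section{Categorified regular representation at a prime root of unity}\label{sec-O}
\paragraph{Twisting ideals.}
Let $A_\CC$ be the basic algebra of the principal block of category $\mc O$ for $\mf g$, with its Koszul grading. Its idempotents $e_w$, and its projective, Verma and simple modules $P_w$, $\Delta_w$, $L_w$, are indexed by $W$ so that $\Delta_1=P_1$. For $s\in S$ put
\[
I_s=A_\CC\Bigl(\sum_{sw<w}e_w\Bigr)A_\CC .
\]
We need the following known results.
\begin{itemize}
\item[(O1)] The algebra $A_\CC$ is quasi-hereditary when $W$ is listed by increasing length, and it has an anti-involution fixing the $e_w$. Every Verma module has socle $L_{w_0}$. The center of $A_\CC$ is the coinvariant algebra of $W$, generated in degree two, and it maps isomorphically onto $e_{w_0}A_\CC e_{w_0}$. Every projective module is obtained from $\Delta_1$ by a projective functor, and projective functors preserve modules with Verma flags. See \cite{So,BGS,Ma}.
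\item[(O2)] The functor $I_s\otimes_{A_\CC}(-)$ is isomorphic to Arkhipov's twisting functor. This is the description of twisting as partial coapproximation \cite{KM,MS}.
\item[(O3)] Twisting functors satisfy the braid relations and commute naturally with projective functors. Their left derived functors are equivalences, and their higher derived functors vanish on modules with Verma flags. If $sw>w$, twisting by $s$ takes $\Delta_w$ to $\Delta_{sw}$. See \cite{AS,KM}.
\item[(O4)] Under the isomorphism $K_0(D^b(A_\CC))\cong\mc H$ with $[\Delta_w]\mapsto h_w$, the functor $I_s\Lo_{A_\CC}(-)$ acts as left multiplication by $t_s$ \cite{Ma}. With the grading that $I_s$ inherits from $A_\CC$, one has $I_s\otimes_{A_\CC}\Delta_1=\Delta_s\{1\}$.
\end{itemize}

An abstract isomorphism of bimodules need not commute with a differential. We therefore first upgrade the braid relations to equalities of ideals.

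\begin{lemma}\label{lemma-Iw}
For a reduced expression $w=s_1\cdots s_k$, the product $I_w=I_{s_1}\cdots I_{s_k}$ depends only on $w$. If $sw>w$, the multiplication map $I_s\Lo_{A_\CC}I_w\to I_{sw}$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
We may ignore gradings. Write $A=A_\CC$ and $e=e_{w_0}$. By (O1), a module with a Verma flag has no nonzero submodule killed by $e$. This applies to $A$ as a left module and, through the anti-involution, as a right module.

Let $X=I_{s_1}\otimes_A\cdots\otimes_AI_{s_k}$. By (O1)--(O3), the left module $X$ is obtained from $\Delta_w$ by a projective functor, so it has a Verma flag. Each $I_s$ contains $e$, so $eI_s=eA$. It follows that the multiplication map $X\to A$ restricts to an isomorphism $eX\to eA$. Its kernel is killed by $e$, and is therefore zero. Thus $X\cong I_{s_1}\cdots I_{s_k}$. Together with the vanishing statement in (O3), this proves the second claim.

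Let $I$ and $I'$ be the products attached to two reduced expressions of $w$. The braid relations in (O3) give a bimodule isomorphism $\phi\colon I\to I'$. Since $\phi(e)\in eAe$, there is a central element $u\in A$ with $\phi(e)=ue$. The bimodule map $\phi-u\colon I\to A$ vanishes on $eIe=eAe$, so its image $N$ is an ideal with $eNe=0$. The left ideal $Ne$ is killed by $e$, hence zero. Then the right ideal $N$ is killed by $e$, hence zero. So $I'=uI\subset I$, and by symmetry $I=I'$.
\end{proof}

\paragraph{Reduction modulo $p$.}
Choose a homogeneous basis of $A_\CC$ containing the $e_w$, and a basis of the degree-two part of the center. For each $I_w$, choose finite graded projective resolutions as a left module and as a right module. All of these are defined over a finitely generated subring $\Lambda\subset\CC$ containing $\frac12$. We obtain a graded $\Lambda$-algebra $A_\Lambda$, with ideals $J_i$ and $I_w$ defined by the same formulas as before.

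A finitely generated $\Lambda$-module becomes free once a suitable nonzero element of $\Lambda$ is inverted. After doing this finitely many times, we may assume the following.
\begin{itemize}
\item[(R1)] The quotients $A_\Lambda/J_i$ and $A_\Lambda/I_w$ are free over $\Lambda$, the conditions of Definition \ref{def-qh} hold over $\Lambda$, and the chosen resolutions are exact over $\Lambda$.
\item[(R2)] Lemma \ref{lemma-Iw} holds for $A_\Lambda$.
\item[(R3)] For each $s$, the natural maps from $A_\Lambda$ to $\RHOM_{A_\Lambda}(I_s,I_s)$ and to $\RHOM_{A_\Lambda^{\mathrm{op}}}(I_s,I_s)$ are quasi-isomorphisms.
\end{itemize}
Indeed, apart from freeness, each condition asserts the vanishing of finitely many finitely generated $\Lambda$-modules, and these vanish over $\CC$. For (R3) this holds because $I_s\Lo_{A_\CC}(-)$ is an equivalence. If $\mf g$ has rank at least two, then some product of two of the chosen central elements is nonzero, and we also invert one of its nonzero coordinates.

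We now fix $\Lambda$. Let $\kk$ be an algebraically closed field of characteristic $p$. For all but finitely many primes $p$ there is a ring homomorphism $\Lambda\to\kk$, and we call these primes \emph{admissible}. They are odd. For an admissible prime, choose such a homomorphism and set
\[
A=A_\Lambda\otimes_\Lambda\kk .
\]

\begin{lemma}\label{lemma-reduction}
The algebra $A$ is quasi-hereditary, its ideals $I_s$ are invertible, and Lemma \ref{lemma-Iw} holds for $A$. For a word $\beta$ in the $t_s^{\pm1}$, let $T_\beta$ and $T_\beta^\CC$ be the corresponding compositions of the functors $T_{I_s}^{\pm1}$ on $D^b(A)$ and on $D^b(A_\CC)$. Then the complexes $e_xT_\beta(L_w)$ and $e_xT^\CC_\beta(L_w)$ have the same graded Euler characteristic, and
\begin{equation}\label{eqn-semicont}
\dim_\CC\mathrm H^\bullet\bigl(e_xT_\beta^\CC(L_w)\bigr)\le\dim_\kk\mathrm H^\bullet\bigl(e_xT_\beta(L_w)\bigr).
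\end{equation}
\end{lemma}

\begin{proof}
By (R1), the ideals and their resolutions are compatible with base change. The conditions (R1)--(R3) express the exactness of bounded complexes of projective $\Lambda$-modules, so they persist over $\kk$.

Apply $\HOM_{A^{\mathrm{op}}}(-,I_s)$ to the resolution of the right module $I_s$. By (R3), the result shows that the left module $A$ lies in the thick subcategory generated by the shifts of $I_s$. So $I_s$ is a perfect generator, and by (R3) again its derived endomorphism algebra is $A$. Hence $T_{I_s}$ is an equivalence, with inverse $\RHOM_A(I_s,-)$.

Over $\Lambda$, the bimodule $I_s$ is perfect on each side. So the functors $I_s\Lo_{A_\Lambda}(-)$ and $\RHOM_{A_\Lambda}(I_s,-)$ commute with derived base change, and they preserve the property of being perfect over $\Lambda$. Apply their composition along $\beta$ to the $\Lambda$-form of $L_w$, which is free of rank one, and multiply by $e_x$. The result is a perfect complex of graded $\Lambda$-modules whose base changes to $\CC$ and to $\kk$ are the two complexes in the statement. Ranks of matrices can only drop under $\Lambda\to\kk$, which gives \eqref{eqn-semicont}. Euler characteristics do not change.
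\end{proof}

Note that $\Lambda$ was chosen independently of $\beta$. The inequality \eqref{eqn-semicont} is what allows a single finite set of excluded primes to serve for all braids.

The algebra $A$ has a space of central elements of degree two whose dimension is the rank of $\mf g$. In rank at least two, a general element $\omega$ of this space has $\omega^2\neq0$. By Remark \ref{rmk-outer}, the differential $\dif_\omega$ is then not inner.

\paragraph{Braid group action.}
Let $\dif$ be any $p$-differential on $A$ that vanishes on $A^0$. Each $I_s$ is generated by an idempotent of $A^0$, so all the ideals $I_w$ are stable under $\dif$. Write $\mf T_s=\mf T_{I_s}$.

\begin{thm}\label{thm-main}
Let $W$ be a Weyl group, let $p$ be an admissible prime, and let $\dif$ be a $p$-differential on $A$ vanishing on $A^0$. Then $(A,\dif)$ is hopfologically finite, and the following hold.
\begin{enumerate}
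\item[(i)] The functors $\mf T_s$, $s\in S$, are autoequivalences of $\mc D^c(A,\dif)$ and satisfy the braid relations. Thus each $\beta\in\Br_W$ determines a functor $\mf T_\beta$ up to isomorphism.
\item[(ii)] The assignment $[\Delta_w]\mapsto h_w$ is an isomorphism $K_0(\mc D^c(A,\dif))\cong\mc H_{\Op}$, under which $[\mf T_s]$ is left multiplication by $t_s$.
\item[(iii)] If $\dif=\dif_\omega$ for a central element $\omega\in A^2$, the action is faithful: $\mf T_\beta\cong\Id$ only for $\beta=1$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lemma-reduction}, $(A,\dif)$ is a quasi-hereditary $p$-DG algebra. It is hopfologically finite by Theorem \ref{thm-sing}.

Each $\mf T_s$ is an autoequivalence by Lemmas \ref{lemma-reduction} and \ref{lemma-ideals}(i). For a reduced expression $w=s_1\cdots s_k$, Lemmas \ref{lemma-reduction} and \ref{lemma-ideals}(ii) give
\[
\mf T_{s_1}\cdots\mf T_{s_k}\cong\mf T_{I_w},
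\]
and the right side depends only on $w$. The two sides of a braid relation are reduced expressions of the same element. This proves (i).

By Lemma \ref{lemma-reduction}, the functors $T_{I_s}$ have the same matrices in the basis of simple modules over $\kk$ and over $\CC$. By (R1), the standard modules have the same classes. So (O4) holds for $A$. The isomorphism of Theorem \ref{thm-sing}(ii) is induced by restriction to $A$, and hence it intertwines $[\mf T_s]$ and $[T_{I_s}]$. This proves (ii).

Finally, suppose that $\dif=\dif_\omega$ and $\mf T_\beta\cong\Id$. By Proposition \ref{prop-no-loss},
\[
\dim_\kk\mathrm H^\bullet\bigl(e_xT_\beta(L_w)\bigr)=\delta_{xw}\qquad(x,w\in W).
\]
By \eqref{eqn-semicont}, the corresponding dimensions over $\CC$ are at most $\delta_{xw}$. Since $T_\beta^\CC$ is an equivalence, $T^\CC_\beta(L_w)$ is nonzero. It is therefore a shift of $L_w$, for every $w$. Proposition \ref{prop-char0} now shows that $\beta=1$.
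\end{proof}

\appendix
\section{Faithfulness on simple modules in characteristic zero}
Let $R$ be the symmetric algebra of the reflection representation of $W$, with linear terms in degree two. We follow the conventions of \cite{J}. Thus $(1)$ lowers degrees by one and acts as $v$ on Grothendieck groups, and $B_x$ is the indecomposable Soergel bimodule attached to $x\in W$. The Rouquier complexes \cite{Ro} are
\[
F_s=\bigl(B_s\to R(1)\bigr),\qquad F_s^{-1}=\bigl(R(-1)\to B_s\bigr),
\]
with $B_s$ in cohomological degree zero. Their products give a complex $F_\gamma$ for each $\gamma\in\Br_W$. Jensen's theorem \cite{J} states that, for a finite Coxeter group, $F_\gamma$ is homotopy equivalent to $R$ only if $\gamma=1$.

\begin{prop}\label{prop-char0}
If $T_\beta^\CC$ takes every simple $A_\CC$-module to a shift of itself, then $\beta=1$ in $\Br_W$.
\end{prop}

\begin{proof}
Forget the grading on $A_\CC$. For every $w$, the space
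\[
\Hom^\bullet\bigl(T^\CC_\beta P_1,L_w\bigr)\cong\Hom^\bullet\bigl(P_1,(T_\beta^\CC)^{-1}L_w\bigr)
\]
has total dimension $\delta_{1w}$. So the minimal projective complex of $T^\CC_\beta P_1$ is a shift of $P_1$.

Let $\theta_s$ be the wall-crossing functor, and let $\mathrm{Sh}_s$ be the cone of the adjunction map $\Id\to\theta_s$. This is the derived shuffling functor. It is an autoequivalence, it commutes with the derived twisting functors by (O3), and $\mathrm{Sh}_sP_1\cong\Delta_s\cong T_{I_s}P_1$. Applying both inverses gives $\mathrm{Sh}_s^{-1}P_1\cong T_{I_s}^{-1}P_1$. If $\beta=t_{s_1}^{\epsilon_1}\cdots t_{s_k}^{\epsilon_k}$, it follows that
\[
T_\beta^\CC P_1\cong\mathrm{Sh}_{s_k}^{\epsilon_k}\cdots\mathrm{Sh}_{s_1}^{\epsilon_1}P_1 .
\]

Soergel's functor \cite{So} is fully faithful on projective modules. It takes $P_x$ to $B_x\otimes_R\CC$, up to inversion of the index, and it takes $\mathrm{Sh}_s$ to $F_s^{-1}\otimes_R(-)$. With $\gamma=\beta^{-1}$, we conclude that $F_\gamma\otimes_R\CC$ is homotopy equivalent to a shift of $\CC$.

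Replace $F_\gamma$ by its minimal complex. A nonzero component of the differential between two shifts of the same $B_x$ has positive degree, so it becomes nilpotent on $B_x\otimes_R\CC$. The modules $B_x\otimes_R\CC$ are indecomposable and pairwise non-isomorphic. Hence $F_\gamma\otimes_R\CC$ is again minimal, and $F_\gamma\cong R(j)[i]$ for some $i$ and $j$.

Let $m$ be the exponent sum of $\gamma$. The cohomology of $F_s^{\pm1}$ is the twisted bimodule $R_s(\mp1)$, placed in degree zero. This forces $i=0$ and $j=-m$. On the other hand, the Grothendieck ring of Soergel bimodules has a character sending every $[F_s]$ to $-v$. Applied to $[F_\gamma]$, it gives $(-v)^m=v^{-m}$, so $m=0$. Thus $F_\gamma\cong R$, and $\gamma=1$ by Jensen's theorem.
\end{proof}

\begin{thebibliography}{BIRS}
\bibitem[AS]{AS} H.~H. Andersen and C.~Stroppel, Twisting functors on $\mc O$, \emph{Represent. Theory} 7 (2003), 681--699.
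\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg and W.~Soergel, Koszul duality patterns in representation theory, \emph{J. Amer. Math. Soc.} 9 (1996), 473--527.
\bibitem[BIRS]{BIRS} A.~B. Buan, O.~Iyama, I.~Reiten and J.~Scott, Cluster structures for 2-Calabi--Yau categories and unipotent groups, \emph{Compos. Math.} 145 (2009), 1035--1079.
\bibitem[BT]{BT} C.~Brav and H.~Thomas, Braid groups and Kleinian singularities, \emph{Math. Ann.} 351 (2011), 1005--1017.
\bibitem[EQ]{EQ} B.~Elias and Y.~Qi, Categorifying Hecke algebras at prime roots of unity, part I, arXiv:2005.03128.
\bibitem[J]{J} L.~T. Jensen, The 2-braid group and Garside normal form, arXiv:1505.05353.
\bibitem[Kh]{Kh} M.~Khovanov, Hopfological algebra and categorification at a root of unity: the first steps, \emph{J. Knot Theory Ramifications} 25 (2016), 1640006.
\bibitem[KM]{KM} O.~Khomenko and V.~Mazorchuk, On Arkhipov's and Enright's functors, \emph{Math. Z.} 249 (2005), 357--386.
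\bibitem[KQ]{KQ} M.~Khovanov and Y.~Qi, An approach to categorification of some small quantum groups, \emph{Quantum Topol.} 6 (2015), 185--311.
\bibitem[KS]{KS} M.~Khovanov and P.~Seidel, Quivers, Floer cohomology, and braid group actions, \emph{J. Amer. Math. Soc.} 15 (2002), 203--271.
\bibitem[KV]{KV} B.~Keller and D.~Vossieck, Sous les cat\'egories d\'eriv\'ees, \emph{C. R. Acad. Sci. Paris S\'er. I} 305 (1987), 225--228.
\bibitem[Ma]{Ma} V.~Mazorchuk, \emph{Lectures on algebraic categorification}, European Mathematical Society, 2012; arXiv:1011.0144.
\bibitem[MS]{MS} V.~Mazorchuk and C.~Stroppel, On functors associated to a simple root, \emph{J. Algebra} 314 (2007), 97--128.
\bibitem[Q1]{Q1} Y.~Qi, Hopfological algebra, \emph{Compos. Math.} 150 (2014), 1--45.
\bibitem[Q2]{Q2} Y.~Qi, A Rickard equivalence for hopfological homotopy categories, arXiv:2204.14220.
\bibitem[Q3]{Q3} Y.~Qi, Stable cellularity in hopfological algebra, arXiv:2609.28295.
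\bibitem[QS1]{QS1} Y.~Qi and J.~Sussan, A categorification of the Burau representation at prime roots of unity, \emph{Selecta Math.} 22 (2016), 1157--1193.
\bibitem[QS2]{QS2} Y.~Qi and J.~Sussan, $p$-DG cyclotomic nilHecke algebras II, arXiv:1811.04372.
\bibitem[Ro]{Ro} R.~Rouquier, Categorification of $\mf{sl}_2$ and braid groups, \emph{Contemp. Math.} 406 (2006), 137--167.
\bibitem[So]{So} W.~Soergel, Kategorie $\mc O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe, \emph{J. Amer. Math. Soc.} 3 (1990), 421--445.
\end{thebibliography}

\end{document}
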